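\documentclass[pre,twocolumn]{revtex4}

\usepackage{amssymb,amsmath}

\begin{document}
\title{Segregation in polydisperse granular gases: Explicit criterion and cyclic Brazil-nut effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal diffusion factors of a heated dilute granular mixture are obtained for any number of species. In the first Sonine approximation and for arbitrary dissipation, the partial temperatures and the concentration profiles are shown to exist and to be unique. For two species the segregation criterion is solved in closed form: one inequality, linear in the amounts of the species, fixes the direction of segregation at every height. This criterion is not transitive. There are three kinds of spheres such that, at all compositions, the second rises above the first, the third above the second, and the first above the third. For weak dissipation the same conclusion is reached without any Sonine approximation. In that regime the profiles of up to four species realize every replicator equation of evolutionary game theory.
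\end{abstract}

\maketitle

When grains of several kinds are shaken hard enough to form a gas, some kinds gather near the top of the container and others near the floor \cite{K04,SUKSS06}. Predicting their order from their mechanical properties is a basic task for kinetic theory. For a heated dilute binary mixture of any composition, Garz\'o \cite{G06} found that species 1 rises when $T_1/m_1>T_2/m_2$, where $m_i$ are the masses and $T_i$ the partial temperatures. This rule is implicit, because $T_1/T_2$ solves a nonlinear equation, and it is local, because that equation contains the unknown composition at each height. It is also limited to two species and to the first term of a Sonine expansion. The aim of this Letter is to go beyond these limitations.

Three results are derived. First, the steady state is determined for any number of species, together with its thermal diffusion factors [Eq.\ (\ref{Lam})]. Second, the binary criterion is reduced to an explicit inequality that holds for the whole column [Eq.\ (\ref{crit})]. It shows that grains cannot in general be ranked by their tendency to rise. These two results hold for arbitrary dissipation, in the approximation of Ref.\ \cite{G06}. Third, for weakly inelastic spheres of similar masses and sizes, the thermal diffusion factors are obtained to all Sonine orders [Eqs.\ (\ref{exact}) and (\ref{bound})]. This confirms that the absence of a ranking is not an artifact of the truncation.

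Consider $s$ species of smooth hard disks ($d=2$) or spheres ($d=3$), with diameters $\sigma_i$ and constant coefficients of restitution $0\le\alpha_{ij}=\alpha_{ji}<1$. They occupy the region $z>0$ above an impermeable floor, under gravity $-g\hat{\bf e}_z$. As in Ref.\ \cite{G06}, energy is supplied by a white-noise acceleration common to all species \cite{DHGD02}. Its strength $\eta(z)$ sustains a prescribed temperature profile $T(z)$, which is smooth, positive and bounded. The steady Boltzmann equations are
\begin{equation}
\label{BE}
(v_z\partial_z-g\partial_{v_z}-\eta\nabla_v^2)f_i=\sum_jJ_{ij}[f_i,f_j].
\end{equation}
A grain $i$ of velocity ${\bf v}$ that meets a grain $j$ of velocity ${\bf w}$, with line of centers $\hat{\boldsymbol\sigma}$, leaves with velocity ${\bf v}'={\bf v}-\beta_{ij}[\hat{\boldsymbol\sigma}\cdot({\bf v}-{\bf w})]\hat{\boldsymbol\sigma}$. Hence the operator $J_{ij}$ depends on the species only through
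\begin{equation}
\label{beta}
\beta_{ij}=\frac{m_j(1+\alpha_{ij})}{m_i+m_j}\in(0,2),\qquad
\sigma_{ij}=\frac{\sigma_i+\sigma_j}{2}.
\end{equation}

All mass fluxes vanish in the steady state. Let $n_i$ be the number densities, $x_i$ the mole fractions, and $T=\sum_ix_iT_i$. The thermal diffusion factors are defined by
\begin{equation}
\label{def}
-\Lambda_{ik}\,\partial_z\ln T=\partial_z\ln(n_i/n_k),
\end{equation}
which for $s=2$ is the definition of Ref.\ \cite{G06}. We say that $i$ rises above $k$ where $n_i/n_k$ increases with $z$. If the larger species rises one has the Brazil-nut effect (BNE), and if it sinks, the reverse effect (RBNE).

The early criteria of Hong {\em et al.} \cite{HQL01} and of Jenkins and Yoon \cite{JY02} assume equipartition. Unequal temperatures were included by Trujillo {\em et al.} \cite{TAH03} and, for an intruder, by Brey {\em et al.} \cite{BMM05}. Serero {\em et al.} \cite{SGNT06} expanded about the elastic limit and showed that inelasticity alone can separate two species. The theory of Ref.\ \cite{G06} has since been carried to moderate densities \cite{G08,G11}, to the second Sonine approximation \cite{GV12,GMV13}, beyond Navier--Stokes order for an intruder \cite{BKD11}, and to confined layers \cite{GG26}. These works concern two species. At finite composition they give a local condition whose zeros are found numerically. Transport coefficients and homogeneous temperatures are available for many species \cite{GDH07,UKAZ09}, but I know of no earlier proof that the polydisperse column is uniquely determined, and of no prediction of cyclic segregation.

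We start from the Chapman--Enskog solution, in which $g$ and $\partial_z$ are of first order. In the approximation of Refs.\ \cite{G06,GD02}, the zeroth-order distributions are Maxwellians of variance $u_i=T_i/m_i$. The first-order corrections are proportional to the mass fluxes, so they vanish here, and so does the collisional force between species. The momentum balance of species $i$ is then $\partial_z(n_iu_i)=-gn_i$. Let $N_i(z)=\int_z^\infty n_i\,dz'$ be the load above the height $z$. Since the partial pressures vanish at infinity,
\begin{equation}
\label{ode}
n_i=\frac{gN_i}{u_i},\qquad \partial_zN_i=-\frac{gN_i}{u_i}.
\end{equation}
The initial values $N_i(0)$ are the numbers of grains per unit area placed in the container.

The $v^2$ moment of the zeroth-order equation, evaluated with the Maxwellians, is the energy balance \cite{DHGD02}
\begin{equation}
\label{energy}
\sum_jn_j\sigma_{ij}^{d-1}\beta_{ij}u_{ij}^{1/2}(2u_i-\beta_{ij}u_{ij})=gQ .
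\end{equation}
Here $u_{ij}=u_i+u_j$ and $gQ=\sqrt{2\pi}\,d\,\eta/\Omega_d$, with $\Omega_d$ the total solid angle. The key step is to solve this system at fixed loads instead of fixed densities. By Eq.\ (\ref{ode}) it reads $F_i(u)\equiv\sum_jF_{ij}=Q$, where
\begin{equation}
\label{F}
F_{ij}=N_j\sigma_{ij}^{d-1}\beta_{ij}H_{ij},\quad
H_{ij}=\frac{u_{ij}^{1/2}(2u_i-\beta_{ij}u_{ij})}{u_j}.
\end{equation}
The functions $F_i$ are homogeneous of degree $1/2$ in $u$. Moreover, for $j\ne i$ and $t=u_i/u_{ij}$,
\begin{equation}
\label{mono}
\frac{\partial H_{ij}}{\partial u_j}=-\frac{u_{ij}^{3/2}}{u_j^2}
\left[t+t^2+\frac{\beta_{ij}}{2}(1-3t)\right]<0 .
\end{equation}
Indeed, the bracket is affine in $\beta_{ij}$ and equals $t+t^2$ at $\beta_{ij}=0$ and $(1-t)^2$ at $\beta_{ij}=2$. At fixed densities the corresponding derivative can have either sign.

It follows that {\em for every $Q>0$ and all loads $N_j\ge0$, not all zero, there is exactly one positive solution $u$, and it depends smoothly on $Q$ and on the loads.} To prove existence, note that at equipartition, $u_j=T_0/m_j$, one has $2u_i-\beta_{ij}u_{ij}=(1-\alpha_{ij})u_i>0$. Thus each $F_i$ is a positive multiple of $T_0^{1/2}$. Choose $T_-<T_+$ so that all $F_i<Q$ at $T_0=T_-$ and all $F_i>Q$ at $T_0=T_+$. On the box $T_-\le m_ju_j\le T_+$, Eq.\ (\ref{mono}) gives $F_i<Q$ on the face $m_iu_i=T_-$ and $F_i>Q$ on the opposite face. The Poincar\'e--Miranda theorem (the intermediate value theorem for a box) then provides a solution.

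For uniqueness, let $u$ and $u'$ be solutions and let $\kappa=\max_ju_j/u_j'$ be attained at $j=i$. Then $Q=F_i(u)\ge F_i(\kappa u')=\kappa^{1/2}Q$. Hence $u_j\le u_j'$ for all $j$, and $u=u'$ by symmetry. Finally, the matrix $W_{ij}=u_j\partial F_i/\partial u_j$ has nonpositive off-diagonal entries, and by homogeneity its rows sum to $Q/2>0$. It is strictly diagonally dominant and therefore invertible, which gives the smoothness.

By scaling, $u_i/T$ depends only on the fractions $X_j=N_j/N$, where $N=\sum_jN_j$. It is smooth and positive on the closed simplex, and so it is bounded above and below. Consequently, {\em for any loads Eq.\ (\ref{ode}) has a unique solution on $0\le z<\infty$,} and this solution satisfies $N_i\to0$ as required. Differentiating $F_i=Q$ along it gives
\[
\sum_jW_{ij}\partial_z\ln u_j=g\sum_j\frac{F_{ij}}{u_j}+\partial_zQ .
\]
The last term contributes equally to all $\partial_z\ln u_j$, because the row sums of $W$ are equal. Using $\partial_z\ln n_i=-g/u_i-\partial_z\ln u_i$, we obtain
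\begin{equation}
\label{Lam}
\begin{split}
\Lambda_{ik}&=\frac{g\,(\xi_i-\xi_k)}{\partial_z\ln T},\\
\xi_i&=\frac1{u_i}+\sum_{l,j}(W^{-1})_{il}\frac{F_{lj}}{u_j}.
\end{split}
\end{equation}
This extends the factor of Ref.\ \cite{G06} to any $s$. The $\xi_i$ are finite for all masses, sizes, compositions and coefficients of restitution.

For two species the temperatures can be eliminated from the criterion. Define the matrix
\begin{equation}
\label{K}
K_{ij}=\sigma_{ij}^{d-1}\beta_{ij}(1-\beta_{ij}),
\end{equation}
which contains only mechanical parameters and has $K_{ii}>0$. With $r=n_1/n_2$ and $t=u_1/u_{12}$, the two equations (\ref{energy}) imply $rP_1(t)=P_2(t)$, where
\begin{align*}
P_1&=K_{11}(2t)^{3/2}-\sigma_{12}^{d-1}\beta_{21}(2-2t-\beta_{21}),\\
P_2&=K_{22}(2-2t)^{3/2}-\sigma_{12}^{d-1}\beta_{12}(2t-\beta_{12}).
\end{align*}
Since $P_1'>0>P_2'$, the root $t$ is unique and smooth in $r$. Evaluating $P_2-rP_1$ at $t=1/2$ shows that $u_1-u_2$ has the sign of
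\[
S(r)=r(K_{21}-K_{11})+K_{22}-K_{12}.
\]

To pass from this local statement to the column, let $R=N_1/N_2=ru_1/u_2$. We have just seen that $R$ is a smooth function of $r$, and the result at fixed loads shows that $r$ is a smooth function of $R$. The two maps are inverse to each other and $R/r$ is bounded above and below, so $dr/dR>0$. By Eq.\ (\ref{ode}), $\partial_z\ln R=g(u_2^{-1}-u_1^{-1})$, and hence $\partial_zr$ has the sign of $S(r)$. If $S$ changes sign at some $r_*>0$, then $u_1=u_2$ and $R=r_*$ there. Thus $r$ and $R$ always lie on the same side of $r_*$. Also, $R=r_*$ is a constant solution, which no other solution can cross. In every case, therefore, $S(r(z))$ has the sign of $S(R(0))$.

We conclude that {\em species 1 rises above species 2 at every height if}
\begin{equation}
\label{crit}
N_1(0)(K_{21}-K_{11})+N_2(0)(K_{22}-K_{12})>0 .
\end{equation}
{\em It sinks at every height if the left side is negative, and the composition is uniform if it is zero.} The temperature profile does not enter, and $\Lambda_{12}$ has not been assumed constant.

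As an application, take the mixtures of Ref.\ \cite{SUKSS06}. They consist of spheres of one material, with $\alpha_{ij}=\alpha$, $q=\sigma_1/\sigma_2>1$, and $m_1/m_2=N_2(0)/N_1(0)=q^3$. After division by a positive factor, Eq.\ (\ref{crit}) says that the BNE occurs if and only if
\begin{equation}
\label{equal}
\frac{1-\alpha}{1+\alpha}>\frac{q\,(q^2+q+1)}{(q^2-q+1)^2}.
\end{equation}
This is the closed form of the phase boundary plotted in Fig.\ 2 of Ref.\ \cite{G06}. At $\alpha=0.78$ the transition lies between $q=10.6$ and $q=10.7$.

Equation (\ref{crit}) also settles the role of composition. Changes of sign with composition have been seen numerically \cite{G06,G11}. In the present model there is at most one, at $r_*=(K_{22}-K_{12})/(K_{11}-K_{21})$. In particular, species $i$ rises above $j$ for {\em all} loads if $K_{ij}<K_{jj}$ and $K_{ii}<K_{ji}$.

One might expect this last relation to order the species, as the mass does at equipartition. It does not. Take spheres with
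\begin{gather*}
m_1:m_2:m_3=5:6:5,\qquad (\sigma_1,\sigma_2,\sigma_3)=(1,1,2),\\
\alpha_{11}=0.5,\qquad \alpha_{22}=0.9,\qquad \alpha_{33}=0.86,\\
\alpha_{12}=0.7,\qquad \alpha_{23}=0.87,\qquad \alpha_{13}=0.78 .
\end{gather*}
Each cross coefficient lies between the two corresponding like-species coefficients. To four decimals, Eq.\ (\ref{K}) gives
\begin{equation}
\label{ex}
K=\begin{pmatrix}
0.1875&0.0674&0.2203\\
0.1756&0.0475&0.2869\\
0.2203&-0.0459&0.2604
\end{pmatrix}.
\end{equation}
We have $K_{21}<K_{11}<K_{31}$, $K_{32}<K_{22}<K_{12}$ and $K_{13}<K_{33}<K_{23}$. Hence, in the three binary mixtures, {\em 2 rises above 1, 3 rises above 2, and 1 rises above 3, for all loads and at all heights.} The inequalities are strict, so they hold on an open set of parameters. No index assigned to each species separately can reproduce this behavior.

Let us now put the three species together. In terms of $\tau=\ln[N(0)/N(z)]$, Eq.\ (\ref{ode}) becomes the autonomous system
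\begin{equation}
\label{ray}
\frac{dX_i}{d\tau}=X_i-x_i(X).
\end{equation}
It has the form of the equation of simple distillation, with $r_*$ playing the role of an azeotrope. In distillation the boiling temperature is a Lyapunov function and excludes cycles \cite{DP78}. For the example (\ref{ex}), in contrast, the edges of the composition triangle form a cycle $1\to2\to3\to1$. Each vertex $j$ is a saddle, with rates $1-u_j/u_i$ whose signs are those of $K_{jj}-K_{ij}$.

Such a cycle attracts the nearby orbits when the product of its decay rates exceeds the product of its growth rates \cite{HS98}. If $\alpha_{12}$ is lowered towards $0.65$, then $\beta_{21}\to\beta_{11}=3/4$. The growth rate at vertex 1 tends to zero, while the other five rates have nonzero limits. So for $\alpha_{12}$ slightly above $0.65$, and one species scarce enough, the solution consists of an unending sequence of nearly pure layers $1,2,3,1,\dots$ Many layers require a very large drop in pressure, so the three binary mixtures offer the more practical test.

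The first Sonine approximation neglects the non-Gaussian part of the distributions and the force caused by heat fluxes. I now drop this approximation. The starting point is the family
\begin{equation}
\label{neutral}
\sigma_i=\sigma,\quad m_i\propto1+\alpha_{ii},\quad
\alpha_{ij}=\tfrac12(\alpha_{ii}+\alpha_{jj}).
\end{equation}
Here $\beta_{ij}=(1+\alpha_{jj})/2$ does not depend on $i$, so $J_{ij}=J_{jj}$. For constant $x_i$, the substitution $f_i=x_if$ turns all the equations (\ref{BE}) into a single one, with collision term $\sum_jx_jJ_{jj}[f,f]$. Any solution of it is an exactly unsegregated state, whatever the dissipation and the gradients. That mass can be traded for inelasticity is known for a single impurity \cite{MP99,SD06}. In Eq.\ (\ref{neutral}) the two compensate for all pairs at once.

We perturb this family for $d=3$ and weak dissipation. Let $1-\alpha_{ij}$, $m_i/m-1$ and $\partial_zT/mg$ be $O(\epsilon)$, where $m$ is a reference mass. Up to $O(\epsilon^2)$,
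\[
b_{ij}\equiv1-\beta_{ij}=\tfrac12(1-\alpha_{ij})+\tfrac12\ln(m_i/m_j).
\]
We choose, to the same accuracy,
\begin{equation}
\label{scal}
b_{ij}=\epsilon(c_j+\delta\,c_{ij}),\qquad \sigma_i=\sigma\exp(\delta\,a_i),
\end{equation}
with $c_j>0$. For small $\delta$, suitable masses and coefficients $\alpha_{ij}<1$ exist whenever $c_{ij}$ is the sum of a symmetric matrix and one of the form $c_i'-c_j'$. We expand first in $\epsilon$ and then in $\delta$. With $\bar b=\epsilon\sum_jx_jc_j$ and $\Delta_{ik}=\ln(\sigma_i/\sigma_k)$, the result is
\begin{equation}
\label{exact}
\begin{split}
\Lambda_{ik}\partial_z\ln T={}&\frac{2mg}{T}\Big[\sum_jx_j(b_{ij}-b_{kj})+\Gamma\,\bar b\,\Delta_{ik}\Big]\\
&+\Gamma_T\Delta_{ik}\,\partial_z\ln T ,
\end{split}
\end{equation}
with corrections $O(\epsilon\delta^2,\epsilon^2)$ in units of $mg/T$. The number $\Gamma_T$ is the usual elastic coefficient for thermal diffusion due to a size difference. The number $\Gamma$ is specific to inelastic grains and satisfies
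\begin{equation}
\label{bound}
2/3<\Gamma<7/5 .
\end{equation}
The first Sonine approximation amounts to $\Gamma=1$ and $\Gamma_T=0$.

To derive Eq.\ (\ref{exact}), use units in which $T/m=1$ at the height considered. Let $M$ be the unit Maxwellian, $\langle\cdot\rangle$ the average with weight $M$, $\|\cdot\|$ the associated norm, and $e=(v^2-3)/2$. Introduce $\nu(v)=\int d{\bf w}\,M(w)|{\bf v}-{\bf w}|$ and
\begin{align*}
C_-\varphi&=\int d{\bf w}\,M(w)|{\bf v}-{\bf w}|\varphi({\bf w}),\\
C_+\varphi&=\int d{\bf w}\,M(w)\int\frac{d\hat{\boldsymbol\sigma}}{2\pi}
|\hat{\boldsymbol\sigma}\cdot({\bf v}-{\bf w})|\varphi({\bf v}'),
\end{align*}
where ${\bf v}'$ is taken at $\beta=1$. Put $A=\nu-C_+$ and $B=C_+-C_-$. These operators are symmetric. The first describes a tagged particle, and $A-B$ is the linearized Boltzmann operator. To first order,
\[
\frac{J_{ij}[M(1+\varphi),M(1+\chi)]}{\pi\sigma_{ij}^2M}=-A\varphi+B\chi-2b_{ij}Ae .
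\]
The same $C_+$ acts on $\varphi$ and $\chi$ because elastic spheres scatter isotropically. The last term follows from the result of Martin and Piasecki \cite{MP99} that $J_{ij}[\,\cdot\,,M]$ annihilates the Maxwellian of variance $\beta_{ij}/(2-\beta_{ij})$, which is $M(1-2b_{ij}e)$ to this order.

Write $f_i=n_iM(1+\varphi_i+\chi_i)$, where $\varphi_i$ is of zeroth order in the gradients and $\chi_i$ is of first order. Both are $O(\epsilon)$. In scaled velocities $\varphi_i$ depends on $z$ only through the composition, so its gradient is $O(\epsilon^2)$. Let $\lambda_i=\pi\sum_jn_j\sigma_{ij}^2$ and $p_{ij}=\pi n_j\sigma_{ij}^2/\lambda_i$. Since $\nabla_v^2M=2eM$, Eq.\ (\ref{BE}) gives
\begin{align}
A\varphi_i-\sum_jp_{ij}B\varphi_j&=\frac{2\eta}{\lambda_i}e-2\sum_jp_{ij}b_{ij}Ae,
\label{o0}\\
A\chi_i-\sum_jp_{ij}B\chi_j&=-Z_i/\lambda_i,
\label{o1}
\end{align}
where
\[
Z_i=(\partial_z\ln n_i+g+e\,\partial_z\ln T)v_z-g\partial_{v_z}\varphi_i .
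\]
Set $\omega=\langle eAe\rangle/\langle e^2\rangle$ and define $U$, $V$ and $\psi$ by
\begin{equation}
\label{UV}
AU=\omega e,\quad (A-B)V=\omega e-Ae,\quad A\psi=v_z .
\end{equation}
All three have zero mean, $U$ and $V$ are isotropic, and $\langle eV\rangle=0$.

At $\delta=0$ the species obey the same equations. Solvability of Eq.\ (\ref{o0}) requires $\eta/\lambda=\omega\bar b$, and then $\varphi_i$ equals $2\bar bV$ plus a multiple of $e$. Solvability of Eq.\ (\ref{o1}) requires $\langle v_zZ\rangle=0$, so that
\[
Z=(e-1)v_z\partial_z\ln T-2g\bar b\,\partial_{v_z}V .
\]
At first order in $\delta$ one has $\sigma_{ij}^2=\sigma_i\sigma_j$. Therefore $\lambda_i\propto\sigma_i$, and $p_{ij}$ does not depend on $i$. The operator $B$ drops out when the equations for $i$ and $k$ are subtracted:
\begin{align*}
\varphi_i-\varphi_k&=-2\bar b\Delta_{ik}U-2e\sum_jx_j(b_{ij}-b_{kj}),\\
\lambda A(\chi_i-\chi_k)&=\Delta_{ik}Z-(Z_i-Z_k).
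\end{align*}
The fluxes vanish, so $\langle\psi A(\chi_i-\chi_k)\rangle=\langle v_z(\chi_i-\chi_k)\rangle=0$. Thus $\langle\psi(Z_i-Z_k)\rangle=\Delta_{ik}\langle\psi Z\rangle$. This is Eq.\ (\ref{exact}), with
\begin{equation}
\label{Gam}
\Gamma=\frac{\langle\psi\,\partial_{v_z}(U+V)\rangle}{\langle\psi v_z\rangle},\quad
\Gamma_T=\frac{\langle\psi v_z(1-e)\rangle}{\langle\psi v_z\rangle}.
\end{equation}

It remains to prove Eq.\ (\ref{bound}). The equations for $U$ and $V$ can be solved exactly with the classical generating function of the Sonine polynomials \cite{CC70}. (A related reduction of the isotropic operators to differential ones is studied in Ref.\ \cite{BM08}.) Let $L_n=L_n^{(1/2)}(v^2/2)$, so that $e=-L_1$. The numbers $\ell_n=\langle L_n^2\rangle$ obey $\ell_0=1$ and $(n+1)\ell_{n+1}=(n+\frac32)\ell_n$. If $E_y=\sum_ny^nL_n$, then $ME_y$ is the Maxwellian of variance $1-y$. With $\bar\nu=\langle\nu\rangle=4/\sqrt\pi$ and $\Phi=\bar\nu\sqrt{1-(y+y')/2}$,
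\begin{gather*}
\langle E_yC_-E_{y'}\rangle=\Phi,\qquad
\langle E_yC_+E_{y'}\rangle=\frac{\Phi}{1-yy'},\\
\langle E_y\nu E_{y'}\rangle=\frac{\Phi}{(1-yy')^2}.
\end{gather*}
The first expression is a mean relative speed. In the second, the normal components give $\Phi$ and each tangential component gives $(1-yy')^{-1/2}$. For the third, $ME_yE_{y'}$ is $(1-yy')^{-3/2}$ times the Maxwellian of variance $(1-y)(1-y')/(1-yy')$.

The generating functions of $A$ and $A-B$ are therefore that of $\nu$ multiplied by $yy'$ and $(yy')^2$, respectively. In terms of the shift ${\cal S}L_n=L_{n-1}$, ${\cal S}L_0=0$, this means that for isotropic functions
\begin{equation}
\label{shift}
\begin{split}
\langle\varphi A\chi\rangle&=\langle\nu\,{\cal S}\varphi\,{\cal S}\chi\rangle,\\
\langle\varphi(A-B)\chi\rangle&=\langle\nu\,{\cal S}^2\varphi\,{\cal S}^2\chi\rangle .
\end{split}
\end{equation}
In particular $\omega=2\bar\nu/3$. Setting $y'=0$ gives $\langle\nu L_n\rangle=\bar\nu k_n$, where $\sum_nk_ny^n=\sqrt{1-y/2}$. Define
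\[
h=\bar\nu/\nu,\qquad \mu=\sum_{n\ge0}k_{n+1}L_n/\ell_n .
\]
The sources in Eq.\ (\ref{UV}) satisfy $\langle\varphi\,\omega e\rangle=-\bar\nu\langle{\cal S}\varphi\rangle$ and $\langle\varphi(\omega e-Ae)\rangle=\langle(\nu-\bar\nu){\cal S}\varphi\rangle=\bar\nu\langle\mu\,{\cal S}^2\varphi\rangle$. Comparison with Eq.\ (\ref{shift}) yields
\begin{equation}
\label{sol}
{\cal S}U=-h,\qquad {\cal S}^2V=h\mu .
\end{equation}
As a check, replacing $h$ by 1 gives $-(1-\alpha)/4$ for the coefficient of $L_2$ in a one-component gas. This is the quasielastic limit of the known Sonine estimate \cite{NE98}.

Next we bound these functions. The frequency $\nu$ obeys $0\le\nu'\le1$ and $\nu\ge\nu(0)=\bar\nu/\sqrt2$. Since $\nabla^2\nu=2\,{\rm erf}(v/\sqrt2)/v\le\nu(0)$, one has $\nu'\le\nu(0)v/3$. Jensen's inequality, applied to the longitudinal component and the transverse modulus of ${\bf v}-{\bf w}$, gives $\nu^2\ge v^2+\pi/2$. Hence
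\[
h\le\sqrt2,\qquad |\nabla h|\le\frac{2\bar\nu}{3\pi}<0.48 .
\]
We also have $k_1=-1/4$, while $|k_{n+1}|\le2^{-n-4}$ and $\ell_n\ge3/2$ for $n\ge1$. The gradients $\nabla L_n$ are orthogonal, with $\|\nabla L_n\|^2=2n\ell_n$. Summing geometric series, we find $\|\mu\|<0.252$, $\|\nabla\mu\|<0.049$, and
\[
0\le\langle h\rangle-1=\Big\langle\frac{(\nu-\bar\nu)^2}{\nu\bar\nu}\Big\rangle
\le\sqrt2\sum_{n\ge1}\frac{k_n^2}{\ell_n}<\frac1{15}.
\]
By Eq.\ (\ref{sol}), $U=\langle h\rangle e+\tilde U$, where $\tilde U$ contains only the $L_n$ with $n\ge2$. Now $(n+1)\ell_{n+1}\le\frac52n\ell_n$ for $n\ge1$, and $(n+2)\ell_{n+2}\le(n+\frac{15}4)\ell_n$ for $n\ge0$. Therefore
\begin{align*}
\|\nabla\tilde U\|^2&\le\tfrac52\|\nabla h\|^2<0.576,\\
\|\nabla V\|^2&\le\|\nabla(h\mu)\|^2+\tfrac{15}2\|h\mu\|^2<0.037+0.953 .
\end{align*}
The function $Y=\partial_{v_z}(\tilde U+V)$ is orthogonal to $v_z$, and by isotropy $\|Y\|<(\sqrt{0.576}+1)/\sqrt3<1.02$.

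Finally we need $\psi$. We have $A{\bf v}=\frac12\int d{\bf w}\,M|{\bf v}-{\bf w}|({\bf v}-{\bf w})\equiv\gamma(v){\bf v}$. The divergence of this field is $2\nu$, so $\gamma(v)=2\int_0^1y^2\nu(yv)\,dy$. It follows that $\gamma\ge\omega/\sqrt2$, $0\le\gamma'\le1/2$ and $\langle\gamma v_z^2\rangle=\omega$. The kernel of $C_+$ with respect to $M(v')d{\bf v}'$ is
\[
C({\bf v},{\bf v}')=\frac{2}{|{\bf v}-{\bf v}'|}\exp\frac{|{\bf v}\times{\bf v}'|^2}{2|{\bf v}-{\bf v}'|^2}.
\]
For $\varphi=a(v)v_z$, symmetrization gives
\begin{multline*}
\langle\varphi A\varphi\rangle-\langle\gamma\varphi^2\rangle
=\frac16\int d{\bf v}\,d{\bf v}'\,M(v)M(v')\\
\times C({\bf v},{\bf v}')\,{\bf v}\cdot{\bf v}'\,[a(v)-a(v')]^2 .
\end{multline*}
The integral is nonnegative, because $C({\bf v},{\bf v}')\ge C({\bf v},-{\bf v}')$ when ${\bf v}\cdot{\bf v}'\ge0$. So $\|A^{-1}\|\le\sqrt2/\omega$ on such functions. We apply this to $\omega\psi-v_z=A^{-1}[(\omega-\gamma)v_z]$. Under the weight $v_z^2M$ the speed has variance $5-128/(9\pi)$, and $\gamma$ has at most one quarter of that variance. Thus
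\[
\|\omega\psi-v_z\|\le\frac{1}{\sqrt2\,\omega}\Big(5-\frac{128}{9\pi}\Big)^{1/2}<0.324 .
\]
The Cauchy--Schwarz inequality gives $\omega\langle\psi v_z\rangle\ge1$. Equation (\ref{Gam}) now yields
\[
|\Gamma-\langle h\rangle|=\frac{|\langle(\omega\psi-v_z)Y\rangle|}{\omega\langle\psi v_z\rangle}
<0.324\times1.02<\frac13 .
\]
Together with $1\le\langle h\rangle<16/15$, this proves Eq.\ (\ref{bound}).

The fact that $\Gamma\ne0$ is what permits cycles. In an isothermal column, with $z^*=2\epsilon\delta\,mgz/T$, Eq.\ (\ref{exact}) becomes at leading order
\begin{equation}
\label{rep}
\begin{split}
\frac{dx_i}{dz^*}&=x_i\big[(Gx)_i-x\cdot Gx\big],\\
G_{ij}&=-c_{ij}-\Gamma a_ic_j .
\end{split}
\end{equation}
This is the replicator equation with payoff matrix $G$ \cite{HS98}. {\em For $s\le4$, every real matrix $G$ occurs.} It suffices to treat $s=4$. Given $G$, put $c_{ij}=-G_{ij}-\Gamma a_ic_j$. This matrix has the form required below Eq.\ (\ref{scal}) exactly when its antisymmetric part sums to zero around each triangle $(i,j,4)$, that is, when
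\begin{multline*}
G_{ji}+G_{4j}+G_{i4}-G_{ij}-G_{j4}-G_{4i}\\
=\Gamma\big[(a_i-a_4)(c_j-c_4)-(a_j-a_4)(c_i-c_4)\big]
\end{multline*}
for $1\le i<j\le3$. These three equations prescribe the cross product of the vectors $(a_i-a_4)$ and $(c_i-c_4)$ in $\mathbb R^3$. They can be solved because $\Gamma\neq0$ and every vector is a cross product. Adding a constant to all $c_j$ then makes them positive.

In particular, one may take the rock--paper--scissors matrix, with $G_{ii}=0$, $G_{i+1,i}=1$ and $G_{i,i+1}=-1$ (indices modulo 3). In each binary mixture it gives $d\ln(x_{i+1}/x_i)/dz^*=1$ at all compositions, so the cyclic order survives the small corrections to Eq.\ (\ref{rep}). Replicator equations with four strategies can have limit cycles \cite{HS98}, and these describe columns whose composition varies periodically with height.

In summary, the segregation theory of Ref.\ \cite{G06} has been extended to any number of species and to the whole column, and its binary criterion has been solved in closed form. The tendency of one species to rise above another turns out not to be transitive. The results refer to a dilute gas heated by white noise, at Navier--Stokes order. At strong dissipation they rest on the first Sonine approximation, which omits the thermal force and so is best suited to situations where gravity dominates the temperature gradient. At weak dissipation no Sonine truncation is made. There the expansions in the gradients and in $\epsilon$ and $\delta$ are formal, as is usual in kinetic theory, while the bound (\ref{bound}) is rigorous. No simulations have been performed for this work. The three binary mixtures of Eq.\ (\ref{ex}) would provide a direct test, and would also show whether the cycle persists when the energy is supplied by a vibrating wall.

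\end{document}
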